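\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[KMS states for reducible graphs]{\boldmath{KMS states on the $C^*$-algebras of reducible graphs: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of an Huef, Laca, Raeburn and Sims lists the extreme KMS states for the gauge dynamics on the Toeplitz algebra of a finite graph, at every inverse temperature, and says which states descend to the graph algebra. We give a short proof of the whole theorem. A single linear change of variables carries the vectors which parametrise the KMS states into a cone whose generators have disjoint supports. Both families of extreme states, their formulas and the criterion for descending can then be read off. The only result about nonnegative matrices that we use is the Perron-Frobenius theorem for irreducible matrices.
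\end{abstract}

\maketitle

\section{Introduction}

The gauge action makes the Toeplitz algebra $\T C^*(E)$ and the graph algebra $C^*(E)$ of a finite graph $E$ into dynamical systems, and their KMS states are governed by the vertex matrix $A$. For a simple Cuntz-Krieger algebra there is just one, as Enomoto, Fujii and Watatani showed in \cite{EFW}. More states appear on passing to the Toeplitz algebra \cite{EL, aHLRS1} or on allowing sources \cite{KW}. The answer for all finite graphs and all real inverse temperatures $\beta$ is due to an Huef, Laca, Raeburn and Sims \cite[Theorem~5.3]{aHLRS2}. There are extreme states $\phi_{\beta,v}$ attached to certain vertices $v$, and extreme states $\psi_C$ attached to certain strongly connected components $C$. Their proof passes to quotients in which $\beta$ is either large or critical, treats these two cases by separate theorems, and then compares several quotient maps to decide which states factor through $C^*(E)$.

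Other routes have since been found in the course of proving more general results. The most direct one that we know is that of Christensen and Thomsen \cite{CT}, who study generalised gauge actions on $C^*(E)$. They apply the Riesz decomposition to the vector of values of a state on the vertex projections, and analyse the harmonic part by proving the Frobenius-Victory theorem on nonnegative eigenvectors of reducible matrices. Christensen extended this method to Toeplitz algebras of higher-rank graphs \cite{C}, and Kakariadis recovered the results of \cite{aHLRS2} from an entropy theory for Pimsner algebras \cite{K}.

Here we obtain both families of states in one step. The KMS$_\beta$ states correspond to the probability vectors $m$ such that $Bm\leq m$, where $B=e^{-\beta}A$. This is well known, and we include a proof in \S\ref{sec:vectors}. Let $K$ be the hereditary closure of the components on which $B$ has spectral radius at least $1$, and let $R$ be its complement. If we replace the rows of $1-B$ indexed by $K$ with the corresponding rows of the identity, we get a matrix with a nonnegative inverse $G$, and
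\[
(1-B)G=\begin{pmatrix}1&0\\0&1-B_K\end{pmatrix}.
\]
So after the substitution $m=Gu$, the only constraint on $u|_R$ is that it be nonnegative. The constraint on $u|_K$ is solved by pairing with left Perron-Frobenius eigenvectors. This is the entire classification, and it is carried out in \S\ref{sec:cone}. It needs no quotient graphs, no division into cases according to $\beta$, and neither the Riesz decomposition nor the Frobenius-Victory theorem.

In \S\ref{sec:main} we read off the KMS states (Theorem~\ref{main}), and check that the result contains all of \cite[Theorem~5.3]{aHLRS2} (Corollary~\ref{threecases}), as well as the theorem on the critical inverse temperature in that paper (Remark~\ref{critical}). We then work through an example. The results themselves are known, and what we offer is the proof; the last section says where its ingredients come from and which steps of the earlier proofs it removes.

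\section{Background}

\subsection{Graphs and their algebras}
Throughout, $E=(E^0,E^1,r,s)$ is a finite directed graph, and our conventions are those of \cite{R, aHLRS1}. Thus a path $\mu=\mu_1\cdots\mu_n$ satisfies $s(\mu_i)=r(\mu_{i+1})$, vertices are paths of length $0$, and $vE^*w$ is the set of finite paths with source $w$ and range $v$. A vertex $v$ is a \emph{source} if $vE^1=\emptyset$.

The Toeplitz algebra $\T C^*(E)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $\{p_v:v\in E^0\}$ and partial isometries $\{s_f:f\in E^1\}$ such that
\[
s_f^*s_f=p_{s(f)}\quad\text{and}\quad g_v:=p_v-\sum_{f\in vE^1}s_fs_f^*\geq 0.
\]
Each $g_v$ is a projection, $\sum_vp_v=1$, we have $s_\nu^*s_\mu=\delta_{\mu,\nu}p_{s(\mu)}$ when $|\mu|=|\nu|$, and the elements $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$ span a dense subspace \cite[\S1]{aHLRS1}. The graph algebra $C^*(E)$ is the quotient by the ideal generated by $\{g_v:v\text{ is not a source}\}$.

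Write $v\leq w$ when $vE^*w\neq\emptyset$. A set $H\subset E^0$ is \emph{hereditary} if $v\in H$ and $v\leq w$ imply $w\in H$. It is \emph{saturated} if it contains every $v$ which is not a source and has $s(vE^1)\subset H$. If $H$ is hereditary, then so is the smallest saturated set $\Sigma H$ containing it. For hereditary $H$, the graph $E\backslash H$ has vertices $E^0\backslash H$ and edges $s^{-1}(E^0\backslash H)$. The universal property gives a homomorphism $q_H:\T C^*(E)\to\T C^*(E\backslash H)$ which kills $s_\mu s_\nu^*$ if $s(\mu)\in H$, and otherwise sends it to the element with the same name. We need $\Sigma H$, $E\backslash H$ and $q_H$ only to match our statements with those of \cite{aHLRS2}.

\subsection{The vertex matrix}
The vertex matrix is given by $A(v,w)=|vE^1w|$. For a matrix $M$ over $E^0$ and $X,Y\subset E^0$, we denote the $X\times Y$ block by $M_{X,Y}$, and abbreviate $M_{X,X}$ to $M_X$. Inequalities between vectors or matrices are entrywise, vectors indexed by a subset of $E^0$ are extended by zero when necessary, and $\delta_v$ is the point mass at $v$. We write $\rho$ for the spectral radius, and set $\ln 0=-\infty$.

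The \emph{components} of $E$ are the classes of the equivalence relation ``$v\leq w$ and $w\leq v$'', and they are partially ordered by $\leq$. Listing them compatibly with this order makes $A$ block triangular. So if $X$ is a nonempty union of components, then
\begin{equation}\label{radius}
\rho(A_X)=\max\{\rho(A_C):C\subset X\text{ is a component}\}.
\end{equation}
A component $C$ is \emph{critical} if $\rho(A_C)=\rho(A)$, and $\mc(E)$ denotes the set of minimal elements among the critical components.

If a component $C$ has $\rho(A_C)>0$, then $A_C$ is irreducible. The Perron-Frobenius theorem \cite[Theorem~1.5]{S} then says that $\rho(A_C)$ is a simple eigenvalue of $A_C$ with strictly positive left and right eigenvectors. We write $x^C$ for the positive right eigenvector with $\|x^C\|_1=1$.

\subsection{KMS states}
The dynamics $\alpha$ on $\T C^*(E)$ satisfies $\alpha_t(s_\mu s_\nu^*)=e^{it(|\mu|-|\nu|)}s_\mu s_\nu^*$. For $\beta\in\RR$, a \emph{KMS$_\beta$ state} is an $\alpha$-invariant state $\phi$ such that
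\begin{equation}\label{kms}
\phi(ab)=e^{-\beta(|\mu|-|\nu|)}\phi(ba)\quad\text{for all $a=s_\mu s_\nu^*$ and $b\in\T C^*(E)$.}
\end{equation}
Invariance is automatic when $\beta\neq0$, and for $\beta=0$ it is part of the definition, as in \cite{aHLRS1, aHLRS2}. The KMS$_\beta$ states of $C^*(E)$ correspond to those of $\T C^*(E)$ which factor through the quotient map.

\section{KMS states and subinvariant vectors}\label{sec:vectors}

From now on we fix $\beta\in\RR$ and put $B:=e^{-\beta}A$. A vector $m\in\RR^{E^0}$ is \emph{subinvariant} if $m\geq0$ and $Bm\leq m$. The next proposition and the ideas in its proof are known; see \cite[Propositions~2.1 and~4.1]{aHLRS1} and \cite[Proposition~4.3]{C}. The perturbation which we use to construct states is that of Laca and Neshveyev \cite[Theorem~2.1]{LN}.

\begin{prop}\label{dictionary}
The map $\phi\mapsto m^\phi:=(\phi(p_v))_{v\in E^0}$ is an affine bijection from the KMS$_\beta$ states of $(\T C^*(E),\alpha)$ onto the subinvariant probability vectors, and
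\begin{equation}\label{values}
\phi(s_\mu s_\nu^*)=\delta_{\mu,\nu}e^{-\beta|\mu|}m^\phi_{s(\mu)}.
\end{equation}
The state $\phi$ factors through $C^*(E)$ if and only if $(1-B)m^\phi$ is supported on the sources of $E$.
\end{prop}

\begin{proof}
Suppose that $\phi$ is a KMS$_\beta$ state. Then \eqref{values} follows from invariance when $|\mu|\neq|\nu|$, and from \eqref{kms} with $a=s_\mu$ and $b=s_\nu^*$ when $|\mu|=|\nu|$. So the probability vector $m^\phi$ determines $\phi$, and it is subinvariant because
\[
((1-B)m^\phi)_v=\phi(g_v)\geq0.
\]
If $\phi(g_v)=0$, then $\phi(g_vba)=0$ for all $a,b$ by the Cauchy-Schwarz inequality, and \eqref{kms} gives $\phi(ag_vb)=0$ for $a=s_\mu s_\nu^*$. Thus $\phi$ vanishes on the ideal generated by $g_v$ if and only if $\phi(g_v)=0$. This proves the last assertion.

Now suppose that $m$ is a subinvariant probability vector. Take $t\in(0,1)$, and set $c:=te^{-\beta}$ and $\epsilon:=(1-tB)m\geq0$. Since $0\leq(tB)^nm\leq t^nm$, the telescoping series $\sum_{n\geq0}(tB)^n\epsilon$ has sum $m$. In other words,
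\begin{equation}\label{mass}
\sum_{\lambda\in vE^*}c^{|\lambda|}\epsilon_{s(\lambda)}=m_v\quad\text{for $v\in E^0$.}
\end{equation}
Let $\{\xi_\lambda\}$ be the usual basis of $\ell^2(E^*)$. There is a representation $\pi$ of $\T C^*(E)$ such that $\pi(p_v)$ is the projection onto $\ell^2(vE^*)$, and $\pi(s_f)\xi_\lambda$ is $\xi_{f\lambda}$ if $s(f)=r(\lambda)$ and $0$ otherwise. By \eqref{mass}, the formula $\Delta\xi_\lambda=c^{|\lambda|}\epsilon_{s(\lambda)}\xi_\lambda$ defines a positive operator of trace $1$, and the state $\phi_t:=\Tr(\Delta\pi(\cdot))$ has $\phi_t(p_v)=m_v$. For $a=s_\mu s_\nu^*$, the operator $\pi(a)$ preserves the sources of paths and changes their lengths by $d:=|\mu|-|\nu|$. Hence $\phi_t(a)=0$ if $d\neq0$. Also $\Delta\pi(a)=c^d\pi(a)\Delta$, and so $\phi_t(ab)=c^d\phi_t(ba)$ for all $b$. Any weak* cluster point $\phi$ of the $\phi_t$ as $t\to1$ is therefore a KMS$_\beta$ state with $m^\phi=m$.
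\end{proof}

\section{Subinvariant vectors for reducible graphs}\label{sec:cone}

We call a component $C$ \emph{heavy} if $\rho(B_C)\geq1$, that is, if $\ln\rho(A_C)\geq\beta$. We define
\begin{align*}
K=K_\beta&:=\{w\in E^0:C\leq w\text{ for some heavy component }C\},\\
\M&:=\{C:C\text{ is minimal among the heavy components, and }\rho(B_C)=1\},
\end{align*}
and $R:=E^0\backslash K$. Since $K$ is hereditary, $B_{K,R}=0$. Since $R$ contains no heavy component, \eqref{radius} gives $\rho(B_R)<1$, and so $(1-B_R)^{-1}=\sum_{n\geq0}B_R^n\geq0$. Relative to the partition $E^0=R\sqcup K$, in which either part may be empty, consider
\[
1-B=\begin{pmatrix}1-B_R&-B_{R,K}\\0&1-B_K\end{pmatrix}
\quad\text{and}\quad
G:=\begin{pmatrix}(1-B_R)^{-1}&(1-B_R)^{-1}B_{R,K}\\0&1\end{pmatrix}.
\]
The matrix $G$ is nonnegative and invertible, and multiplying out gives
\begin{equation}\label{key}
(1-B)G=\begin{pmatrix}1&0\\0&1-B_K\end{pmatrix}.
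\end{equation}

\begin{prop}\label{cone}
Suppose that $u\in\RR^{E^0}$. Then $Gu$ is subinvariant if and only if $u$ is a nonnegative linear combination of the vectors
\begin{equation}\label{generators}
\{\delta_v:v\in R\}\cup\{x^C:C\in\M\}.
\end{equation}
In that case $(1-B)Gu=u|_R$.
\end{prop}

In view of \eqref{key}, we only have to understand the block $B_K$.

\begin{lem}\label{onK}
We have $B_Kx^C=x^C$ for $C\in\M$. Every $h\in[0,\infty)^K$ with $B_Kh\leq h$ is a nonnegative linear combination of $\{x^C:C\in\M\}$.
\end{lem}

\begin{proof}
Suppose that $C\in\M$, $w\in K$ and $w\leq C$. There is a heavy component $D\leq w$, and minimality forces $D=C$, so $w\in C$. Thus $B_{K\backslash C,C}=0$, and $B_Kx^C=B_Cx^C=x^C$.

Now take $h$ as in the statement. Let $C$ be any heavy component, and let $\ell$ be a strictly positive row vector with $\ell B_C=\rho(B_C)\ell$. Then
\begin{equation}\label{pairing}
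\ell\, h|_C\;\geq\;\ell\,(B_Kh)|_C\;=\;\rho(B_C)\,\ell\, h|_C+\ell\, B_{C,K\backslash C}\,h|_{K\backslash C}\;\geq\;\ell\, h|_C.
\end{equation}
So equality holds throughout, and because $\ell$ is strictly positive we deduce that
\begin{equation}\label{three}
B_{C,K\backslash C}\,h|_{K\backslash C}=0,\qquad(\rho(B_C)-1)h|_C=0,\qquad B_Ch|_C=h|_C.
\end{equation}

Suppose that $h_w>0$ and that $C\leq w$ is heavy. Since $h_{r(f)}\geq e^{-\beta}h_{s(f)}$ for each edge $f$ with range in $K$, the vector $h$ is positive at every vertex of a path from $w$ to $C$. By the first equation in \eqref{three}, such a path cannot enter $C$ from outside, so $w\in C$. By the second, $\rho(B_C)=1$. Since $w\in K$, there is at least one heavy $C\leq w$, and we have just shown that the component of $w$ is the only one. That component therefore belongs to $\M$. Thus $h$ is supported on $\bigcup\M$, and for $C\in\M$ the third equation says that $h|_C$ is a multiple of $x^C$.
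\end{proof}

\begin{proof}[Proof of Proposition~\ref{cone}]
We have $(Gu)|_K=u|_K$, and \eqref{key} gives
\[
(1-B)Gu=\big(u|_R,\,(1-B_K)u|_K\big).
\]
So if $Gu$ is subinvariant, then $u\geq0$ and $B_Ku|_K\leq u|_K$. The converse holds because $G\geq0$. Both assertions now follow from Lemma~\ref{onK}.
\end{proof}

\section{The KMS states at a given inverse temperature}\label{sec:main}

Applying $G$ to the vectors \eqref{generators} and normalising gives the extreme KMS states. We keep the notation of \S\ref{sec:cone}.

\begin{thm}[an Huef, Laca, Raeburn and Sims]\label{main}
Suppose that $E$ is a finite directed graph and $\beta\in\RR$.
\begin{enumerate}
\item[(a)] For $v\in R=E^0\backslash K_\beta$, the sum $y_v:=\sum_{\lambda\in E^*v}e^{-\beta|\lambda|}$ is finite, and $(\T C^*(E),\alpha)$ has a KMS$_\beta$ state $\phi_{\beta,v}$ such that
\begin{equation}\label{phiv}
\phi_{\beta,v}(s_\mu s_\nu^*)=\delta_{\mu,\nu}\,e^{-\beta|\mu|}\,y_v^{-1}\sum_{\lambda\in s(\mu)E^*v}e^{-\beta|\lambda|}.
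\end{equation}
\item[(b)] For $C\in\M$, put $z^C:=e^{-\beta}(1-e^{-\beta}A_R)^{-1}A_{R,C}\,x^C\in[0,\infty)^R$. Then $(\T C^*(E),\alpha)$ has a KMS$_\beta$ state $\psi_C$ such that
\begin{equation}\label{psiC}
\psi_C(s_\mu s_\nu^*)=\delta_{\mu,\nu}\,e^{-\beta|\mu|}\,(1+\|z^C\|_1)^{-1}(z^C+x^C)_{s(\mu)}.
\end{equation}
\item[(c)] Every KMS$_\beta$ state is a convex combination of the states in \textup{(a)} and \textup{(b)} in exactly one way. In particular, these are the extreme KMS$_\beta$ states.
\item[(d)] A KMS$_\beta$ state factors through $C^*(E)$ if and only if it is a convex combination of the $\psi_C$ and of those $\phi_{\beta,v}$ for which $v\in R$ is a source of $E$. These vertices $v$ are precisely the sources of $E\backslash\Sigma K_\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
A path with source $v\in R$ never meets the hereditary set $K$. Hence the vector $G\delta_v=\sum_{n\geq0}B_R^n\delta_v$ has entries $(G\delta_v)_w=\sum_{\lambda\in wE^*v}e^{-\beta|\lambda|}$, and $\|G\delta_v\|_1=y_v$. For $C\in\M$ we have $Gx^C=z^C+x^C$, and $\|Gx^C\|_1=1+\|z^C\|_1$. The vectors \eqref{generators} have disjoint supports, so their images under $G$ are linearly independent. By Proposition~\ref{cone}, the subinvariant probability vectors therefore form the simplex with vertices $y_v^{-1}G\delta_v$ and $(1+\|z^C\|_1)^{-1}Gx^C$. Now Proposition~\ref{dictionary} gives (a), (b) and (c).

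For a convex combination $\phi=\sum_va_v\phi_{\beta,v}+\sum_Cb_C\psi_C$, the last assertion of Proposition~\ref{cone} says that
\[
(1-B)m^\phi=\sum_{v\in R}a_vy_v^{-1}\delta_v.
\]
So by Proposition~\ref{dictionary}, $\phi$ factors through $C^*(E)$ if and only if $a_v=0$ whenever $v$ is not a source of $E$.

Finally, if $v\in R$ is a source of $E$, then $E^0\backslash\{v\}$ is saturated and contains $K$. Thus $v\notin\Sigma K$, and $v$ is a source of $E\backslash\Sigma K$. Conversely, a source $v$ of $E\backslash\Sigma K$ has $v\notin\Sigma K$ and $s(vE^1)\subset\Sigma K$. Then $v\in R$, and $vE^1=\emptyset$ because $\Sigma K$ is saturated.
\end{proof}

In \cite[Theorem~5.3]{aHLRS2} the result is divided into three cases. To recover that formulation we just have to identify $K_\beta$ and $\M$ in each case.

\begin{cor}\label{threecases}
Let $H_\beta$ be the smallest hereditary set containing every component $C$ with $\ln\rho(A_C)>\beta$.
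\begin{enumerate}
\item[(a)] If $H_\beta=E^0$, then there is no KMS$_\beta$ state on $(\T C^*(E),\alpha)$.
\item[(b)] If $H_\beta\neq E^0$ and $\beta>\ln\rho(A_{E^0\backslash H_\beta})$, then the extreme KMS$_\beta$ states are the $\phi_{\beta,v}$ with $v\in E^0\backslash H_\beta$. The KMS$_\beta$ states which factor through $C^*(E)$ form the convex hull of $\{\phi_{\beta,v}:v\text{ is a source of }E\backslash\Sigma H_\beta\}$.
\item[(c)] If $H_\beta\neq E^0$ and $\beta=\ln\rho(A_{E^0\backslash H_\beta})$, then the extreme KMS$_\beta$ states are the $\psi_C$ with $C\in\mc(E\backslash H_\beta)$ and the $\phi_{\beta,v}$ with $v\in E^0\backslash K_\beta$. The KMS$_\beta$ states which factor through $C^*(E)$ form the convex hull of
\[
\{\psi_C:C\in\mc(E\backslash H_\beta)\}\cup\{\phi_{\beta,v}:v\text{ is a source of }E\backslash\Sigma K_\beta\}.
\]
Moreover $\psi_C=\psi_C^{H_\beta}\circ q_{H_\beta}$, where $\psi_C^{H_\beta}$ is the state \eqref{psiC} for the graph $E\backslash H_\beta$.
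\end{enumerate}
\end{cor}

\begin{proof}
If $C\in\M$, then every component $D\leq C$ has $\rho(B_D)\leq1$, so $C$ lies outside $H_\beta$. A path whose source is outside $H_\beta$ stays outside $H_\beta$, and every component outside $H_\beta$ has $\rho(B_C)\leq1$. So $\M$ is the set of minimal heavy components of $E\backslash H_\beta$.

In cases (a) and (b) no heavy component lies outside $H_\beta$, and hence $K_\beta=H_\beta$ and $\M=\emptyset$. In case (c) the heavy components of $E\backslash H_\beta$ are its critical components, and hence $\M=\mc(E\backslash H_\beta)$. Theorem~\ref{main} now gives everything except the last formula. For that, note that $R$, $x^C$ and $z^C$ are the same for $E\backslash H_\beta$ as for $E$, and that $z^C+x^C$ vanishes on $H_\beta$. So \eqref{psiC} shows that the two states agree on every $s_\mu s_\nu^*$.
\end{proof}

\begin{rem}\label{critical}
Theorem~\ref{main} also contains the other main result of that paper, \cite[Theorem~4.3]{aHLRS2}. Suppose that $E$ has a cycle, and take $\beta=\ln\rho(A)$. Then $\M=\mc(E)$, the set $K$ is the hereditary closure of $\bigcup\mc(E)$, and \eqref{psiC} is the formula which defines $\psi_C$ in \cite{aHLRS2}. By Theorem~\ref{main}, the $\psi_C$ are affinely independent and factor through $C^*(E)$. Formula \eqref{phiv} shows that each $\phi_{\beta,v}$ is the composition of $q_K$ with the corresponding state for the graph $E\backslash K$. So every KMS$_{\ln\rho(A)}$ state is a convex combination of the $\psi_C$ and (when $K\neq E^0$) a KMS state pulled back from $\T C^*(E\backslash K)$.
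\end{rem}

\section{An example}

We compute $G$ for the graph of \cite[Example~6.4]{aHLRS2}. It has two loops at $v$, three loops at $w$, and single edges from $u_1$ to $v$, from $u_2$ to $v$, and from $w$ to $u_2$. For $\beta=\ln3$ the only heavy component is $\{w\}$, so $K=\{w\}$ and $\M=\{\{w\}\}$. With the vertices in the order $v,u_1,u_2,w$, we have
\[
A=\begin{pmatrix}2&1&1&0\\0&0&0&0\\0&0&0&1\\0&0&0&3\end{pmatrix}
\quad\text{and}\quad
G=\begin{pmatrix}3&1&1&1/3\\0&1&0&0\\0&0&1&1/3\\0&0&0&1\end{pmatrix}.
\]
The normalised columns of $G$ are
\[
(1,0,0,0),\quad\tfrac12(1,1,0,0),\quad\tfrac12(1,0,1,0)\quad\text{and}\quad\tfrac15(1,0,1,3),
\]
and these are the vectors of $\phi_{\beta,v}$, $\phi_{\beta,u_1}$, $\phi_{\beta,u_2}$ and $\psi_{\{w\}}$. Since $u_1$ is the only source of $E$, the extreme states which factor through $C^*(E)$ are the second and the fourth. We did not have to compute a saturation to see this.

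For $\beta=\ln2$, both $\{v\}$ and $\{w\}$ are heavy. Now $K=E^0$, $G$ is the identity, and $\M=\{\{v\}\}$. So the only KMS$_{\ln2}$ state is $\psi_{\{v\}}$, whose vector is $\delta_v$.

\section{Concluding remarks}

\subsection{Connections with the earlier proofs}
Lemma~\ref{onK} is the part of our argument that is closest to \cite{aHLRS2}. It plays the role of Lemma~3.2 there and of the opening step in the proof of Theorem~4.3(b). Those arguments invoke the subinvariance theorem \cite[Theorem~1.6]{S}. The pairing \eqref{pairing} is the standard proof of that theorem, with the off-diagonal block kept in the calculation.

The saving comes from \eqref{key}. In \cite{aHLRS2} one constructs the $\psi_C$, subtracts multiples of them from a given state, shows that the remainder is positive by summing over paths which make a ``quick exit'' from the minimal critical components, and identifies the remainder using \cite[Theorem~3.1]{aHLRS1} for a quotient graph. In the coordinates $u=G^{-1}m$ the remainder is simply $u|_R$, and it is nonnegative because it equals $(1-B)m$. The same equation decides which states factor through $C^*(E)$. It thereby replaces Lemmas~5.4--5.7 of \cite{aHLRS2} and the ideal theory of graph algebras on which they depend.

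The argument of \cite[\S\S3--4]{CT} also works with vectors over the whole vertex set, and it was observed there that the Frobenius-Victory theory can simplify parts of \cite{aHLRS2}. That argument splits off the harmonic part $\lim_nB^nm$, determines where the series for the other part converges, constructs a harmonic vector for each suitable component, and then proves by an analysis of supports that every harmonic vector is uniquely a combination of these. Proposition~\ref{cone} does the work of all four steps.

\subsection{Connections with the theory of nonnegative matrices}
The arguments of \S\ref{sec:cone} apply to any nonnegative square matrix $B$, with $E$ the graph of its nonzero entries; the factor $e^{-\beta}$ in the proof of Lemma~\ref{onK} becomes $B(r(f),s(f))$. Taking $u|_R=0$ in Proposition~\ref{cone} shows that the nonnegative solutions of $Bm=m$ are the nonnegative combinations of the vectors $Gx^C$. This is the Frobenius-Victory theorem \cite{V, Sch}. The proposition also shows that, for $b\geq0$, the equation $(1-B)m=b$ has a nonnegative solution exactly when $b$ is supported in $R$. This criterion is due to Carlson \cite{Car} and Victory \cite{V}, and other proofs appear in \cite{HS} and \cite[\S3]{TS}. Conversely, Proposition~\ref{cone} can be assembled from these classical results, so we claim no novelty for its content. The partition $R\sqcup K$ is used in the proof of \cite[Corollary~3.3]{TS} as well as in \cite{aHLRS2}. The matrix $G$ is borrowed from the theory of absorbing Markov chains \cite[Chapter~III]{KS}, where its upper blocks are the fundamental matrix and the matrix of absorption probabilities.

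\end{document}
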